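\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Critical Galton--Watson processes:\\
A short proof for the expected maximal progeny\\ within a window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_m(j)$ be the largest number of individuals in $j$ consecutive generations among the first $m$ generations of a critical Galton--Watson process of index $1+\alpha$, $0<\alpha\le1$. Fleischmann, Vatutin and Wachtel determined the asymptotics of $\E M_m(j)$ whenever $j/m$ converges. We give a short elementary proof of their theorem. A comparison with the breadth-first queue yields the sharper estimate $\E M_m(j)=j\log(m/j)+O(j)$, uniformly in $1\le j\le m$. For $j$ of order $m$, the limit is obtained from finite-dimensional distributions.
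\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Throughout, $Z_0=1,Z_1,Z_2,\ldots$ are the generation sizes of a critical Galton--Watson tree with offspring number $\xi$. The branching has \emph{index} $1+\alpha$, where $0<\alpha\le1$; that is,
\begin{equation}\label{basic}
f(s):=\E s^{\xi}=s+(1-s)^{1+\alpha}L(1-s)
\end{equation}
with $L$ slowly varying at zero. For $k\ge0$ and $1\le j\le m$, write
\[
S_k(j):=Z_k+\cdots+Z_{k+j-1},\qquad
M_m(j):=\max_{0\le k\le m-j}S_k(j),\qquad
M(j):=\max_{k\ge0}S_k(j).
\]
Our subject is the growth of $\E M_m(j)$.

For the widest window, criticality gives $\E M_m(m)=m$. For the narrowest one, $\E M_m(1)\sim\log m$. With finite variance, the order $\log m$ is due to Weiner \cite{Wei} and the equivalence to Athreya \cite{Ath}. Borovkov and Vatutin \cite{BV} extended it to \eqref{basic}, and the assumptions were weakened further in \cite{VT,BT}. Fleischmann, Vatutin and Wachtel \cite{FVW} treated all widths between these extremes.

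Their answer involves a limit process, which we now recall. A subscript on $\P$ or $\E$ will indicate an initial state. Put $u_t(\lambda):=(t+\lambda^{-\alpha})^{-1/\alpha}$. Let $X$ be the c\`adl\`ag continuous-state branching process of index $1+\alpha$, and let $\nu_t$, $t>0$, be its entrance law on $(0,\infty)$:
\begin{equation}\label{csbp}
\E_y\e^{-\lambda X(t)}=\e^{-yu_t(\lambda)},\qquad
\int(1-\e^{-\lambda y})\,\nu_t(dy)=u_t(\lambda).
\end{equation}
The process $X^*$ is $X$ issued from zero and conditioned to be alive at time $1$. Precisely, for $0<t\le1$ and measurable sets $B$ of paths,\footnote{On $(0,1]$, this is the $h$-transform of $X$ with $h(t,y)=\P_y(X(1-t)>0)$. The transition kernel printed in Subsection~2.3 of the preprint \cite{FVW} does not have mass one and should be read in this way. Proposition~13 there and Lemma~\ref{L.fdd} below identify $X^*$ as the limit of the same sequence.}
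\begin{equation}\label{Xstar}
\P\bigl(X^*(t+\cdot)\in B\bigr)=\int\nu_t(dy)\,\P_y\bigl(X\in B,\ X(1-t)>0\bigr).
\end{equation}
Set $V^*(T):=\sup_{0\le s\le T-1}\int_s^{s+1}X^*(t)\,dt$ for $T\ge1$. The following is the main result of \cite{FVW}.

\begin{theorem}[\textbf{Fleischmann, Vatutin and Wachtel}]\label{T1}
Let $1\le j_m\le m$ and $j_m/m\to\eta\in[0,1]$ as $m\to\infty$.
\begin{enumerate}
\item[\textbf{(a)}] For $\eta=0$, we have $\E M_m(j_m)\sim j_m\log(m/j_m)$.
\item[\textbf{(b)}] For $\eta>0$, we have $\E M_m(j_m)\sim j_m\varphi(\eta)$, where
\[
\varphi(\eta):=\frac{\alpha}{2\alpha+1}+\E V^*(1/\eta).
\]
Moreover, $\varphi(\eta)\sim\log(1/\eta)$ as $\eta\downarrow0$.
\end{enumerate}
\end{theorem}

We obtain both logarithmic statements from a single stronger one, which we have not seen in the literature.

\begin{theorem}[\textbf{Uniform estimate}]\label{T2}
There is a constant $c$, depending only on $f$, such that
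\[
\Bigl|\frac1j\,\E M_m(j)-\log\frac mj\Bigr|\le c,\qquad 1\le j\le m.
\]
\end{theorem}

The proof of Theorem~\ref{T1} in \cite{FVW}, the only earlier one known to us, first finds the tail of $M(j)$ in three regimes. It uses the theorem $\P(M(1)\ge x)\sim\alpha/x$ of \cite{BV}, moment bounds derived from an inequality of Nagaev and Wachtel \cite{NW}, and a conditional invariance principle in the Skorokhod space. A separate analysis of $X^*$ then gives the behavior of $\varphi$ at zero. None of these steps is needed here; in particular, we neither use nor reprove the tail asymptotics.

Instead, we compare the window average directly with the maximal length $H$ of the breadth-first queue. Write $Q(n):=\P(Z_n>0)$ and $a_n:=1/Q(n)$. Taking the logarithm of a gambler's ruin formula gives $\E[H\wedge a_n]=\log n+O(1)$, and a maximal inequality gives $\E[H-M(j)/j]\le\log j+O(1)$. Theorem~\ref{T2} follows in a few lines. For the limit in (b), finite-dimensional convergence and uniform integrability suffice, because the window maximum is Lipschitz in the $L^1$ norm. We use only textbook facts on martingales, Laplace transforms and regular variation.

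Several ingredients come from earlier work. The cutoffs $a_j$ and $a_m$, the observation that a population much larger than $a_j$ changes little in $j$ generations, and the conditioning on $Z_j>0$ are from \cite{FVW}. Studying the maximum through a left-continuous random walk goes back to Lindvall \cite{Lin}; see also \cite{Pak,BV,VT}, and \cite{ADJ,AB} for the formulation with the queue. The ruin formula is classical, see \cite[Section~4]{AV}. Lemma~\ref{L.Q} and the device behind Lemma~\ref{L.fdd} are Slack's \cite{Sla}, and Lemma~\ref{L.L1} is an instance of a general principle for integral functionals, see Cremers and Kadelka \cite{CK}. We include proofs of all the statements we take from these sources.

Section~\ref{S.tools} provides the maximal inequality, the two estimates on $H$, and the convergence to $X^*$. Section~\ref{S.proofs} deduces the theorems.

\section{Auxiliary tools}\label{S.tools}

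\subsection{Survival probability and a maximal inequality}

Constants $c$ may differ from line to line. They, and the constants implicit in $O(1)$, depend only on $f$. Let $f_n$ be the $n$th iterate of $f$, let $p_k:=\P(\xi=k)$, and put
\[
\psi(u):=f(1-u)-(1-u)=u^{1+\alpha}L(u),\qquad g(x):=x\,\psi(1/x),\quad x\ge1.
\]
The function $\psi$ is positive, increasing and convex on $(0,1]$. The function $g$ is positive, continuous and regularly varying of index $-\alpha$. Hence the monotone density theorem and Karamata's integration theorem \cite[Sections~1.5 and~1.7]{BGT} give
\begin{equation}\label{RV}
\lim_{u\downarrow0}\frac{u\psi'(u)}{\psi(u)}=1+\alpha,\qquad
\int_x^\infty g(z)^\gamma\,\frac{dz}z\le c\,g(x)^\gamma
\quad\bigl(x\ge1,\ \gamma\in\{\tfrac12,1\}\bigr).
\end{equation}

\begin{lemma}[\textbf{Survival probability}]\label{L.Q}
We have $n\,g(a_n)\to1/\alpha$. If $n_j/j\to t\in(0,\infty)$, then $Q(n_j)/Q(j)\to t^{-1/\alpha}$.
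\end{lemma}

\begin{proof}
By \eqref{RV}, the derivative of $u/\psi(u)$ is asymptotic to $-\alpha/\psi(u)$ as $u\downarrow0$. Also, $Q(n)\downarrow0$ and $Q(n)-Q(n+1)=\psi(Q(n))=o(Q(n))$. The mean value theorem thus gives $1/g(a_{n+1})-1/g(a_n)\to\alpha$, and the first claim follows. For the second, sum the relation $\log\bigl(Q(n+1)/Q(n)\bigr)=\log(1-g(a_n))\sim-1/(\alpha n)$.
\end{proof}

\begin{lemma}[\textbf{Maximal inequality}]\label{L.max}
For integers $k,n\ge0$ and real $x\ge1$,
\begin{align}
\P_k\Bigl(\max_{l\le n}|Z_l-k|\ge x\Bigr)&\le c\,kn\,\psi(1/x),\label{max}\\
\E\Bigl(\max_{l\le n}Z_l-1-x\Bigr)^{+}&\le c\,n\,g(x).\label{over}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{max} we may assume $kn\psi(1/x)\le1$. Put $s:=\e^{-1/x}$. Since $f_l(s)\ge s\ge1-1/x$,
\[
f_n(s)-s=\sum_{l<n}\psi\bigl(1-f_l(s)\bigr)\le n\,\psi(1/x).
\]
The function $\Phi(y):=\e^{-y}-1+y$ is convex, non-negative, and at least $1/\e$ for $|y|\ge1$. As $Z$ is a martingale, Doob's inequality bounds the probability in \eqref{max} by
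\[
\e\,\E_k\Phi\Bigl(\frac{Z_n-k}x\Bigr)
=\e\Bigl[\Bigl(\frac{f_n(s)}s\Bigr)^{k}-1\Bigr]
\le\e\bigl[\exp\bigl(\e\,kn\,\psi(1/x)\bigr)-1\bigr]
\le c\,kn\,\psi(1/x).
\]
To get \eqref{over}, take $k=1$, integrate over $[x,\infty)$ and use \eqref{RV}.
\end{proof}

\subsection{The breadth-first queue}

Start with a queue containing the ancestor. At each step, remove the first individual and append its children at the end. The queue length $Y_t$ after $t$ steps is a random walk with $Y_0=1$ and increments distributed as $\xi-1$, stopped on reaching $0$. Put $H:=\max_tY_t$.

At any time, the waiting individuals belong to at most two consecutive generations. Each generation forms the entire queue at some time, so
\begin{equation}\label{dom}
M(j)/j\le\max_nZ_n\le H.
\end{equation}
For $x>0$, let $\tau_x:=\inf\{t:Y_t\ge x\}$. Since $Y$ is a non-negative martingale,
\begin{equation}\label{stop}
x\,\P(H\ge x)\le\E[Y_{\tau_x};\,\tau_x<\infty]\le1.
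\end{equation}

\begin{lemma}[\textbf{Truncated mean of $H$}]\label{L.H}
For $n\ge1$, we have $\E[H\wedge a_n]=\log n+O(1)$.
\end{lemma}

\begin{proof}
Put $w_N:=\prod_{i=1}^N\P(H\le i)^{-1}$, with $w_0=1$. By \eqref{stop}, $\P(H>i)\le1/(i+1)$. Hence $w_N$ is non-decreasing, $w_N/(N+1)$ is non-increasing, and
\begin{equation}\label{logw}
\log w_N=\sum_{i=1}^N\bigl(\P(H>i)+O(i^{-2})\bigr)=\E[H\wedge N]+O(1).
\end{equation}
The walk descends only by unit steps, and for $1\le i\le N$ it passes from $i$ to $i-1$ without exceeding $N$ with probability $\P(H\le N-i+1)$. So, started from $k\in\{0,\ldots,N\}$, it reaches $0$ without exceeding $N$ with probability $w_{N-k}/w_N$. Conditioning on the first step from $1$ gives $w_{N-1}=\sum_{k=0}^Np_kw_{N-k}$ for $N\ge1$, that is,
\begin{equation}\label{gf}
\sum_{k\ge0}w_ks^k=\frac{p_0}{f(s)-s},\qquad0\le s<1.
\end{equation}
Now take $x\ge2$, $N:=\lfloor x\rfloor$ and $s:=1-1/x$. The two monotonicity properties give
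\[
w_N\ind_{\{k\ge N\}}\le w_k\le w_N(1+k/N).
\]
Inserting this into \eqref{gf} yields $w_N/4\le p_0/g(x)\le3w_N$. By \eqref{logw},
\[
\E[H\wedge x]=-\log g(x)+O(1),
\]
which is trivially true for $1\le x\le2$ as well. Put $x=a_n$ and apply Lemma~\ref{L.Q}.
\end{proof}

\begin{lemma}[\textbf{Cost of averaging}]\label{L.cost}
For $j\ge1$, we have $\E[H-M(j)/j]\le\log j+c$.
\end{lemma}

\begin{proof}
Write $A:=M(j)/j$. We first show that
\begin{equation}\label{level}
\P(H\ge x,\ A\le x-2z)\le c\,j\,\psi(1/z),\qquad x,z\ge1.
\end{equation}
Condition on the exploration up to time $\tau_x<\infty$. The queue then holds $k'$ individuals of some generation $n$ and $k''$ of generation $n+1$, where $k'+k''=Y_{\tau_x}\ge x$. The two groups start Galton--Watson processes $Z'$ and $Z''$, and $Z_{n+l}\ge Z'_l+Z''_{l-1}$ for $l\ge1$. If both stay at distance less than $z$ from their initial values up to time $j$, then $A\ge S_{n+1}(j)/j>x-2z$. By \eqref{max}, this fails with conditional probability at most $c\,Y_{\tau_x}\,j\,\psi(1/z)$. Taking expectations and using \eqref{stop} proves \eqref{level}.

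Let $K>0$. If $H-A\ge3z$ and $H<Kz$, then the event in \eqref{level} occurs with $x=iz$, where $i=\lfloor H/z\rfloor\in[1,K]$. Therefore
\[
\P(H-A\ge3z)\le\frac1{Kz}+c\,K\,\frac{j\,g(z)}z .
\]
For $K=(jg(z))^{-1/2}$, the right side is at most $c\sqrt{jg(z)}/z$. Since $0\le H-A\le H$, it follows from \eqref{stop} and \eqref{RV} that
\begin{align*}
\E[H-A]&\le\E[H\wedge3a_j]+3\int_{a_j}^\infty\P(H-A\ge3z)\,dz\\
&\le\E[H\wedge a_j]+\log3+c\sqrt{j\,g(a_j)}.
\end{align*}
Lemmas~\ref{L.Q} and~\ref{L.H} now give the claim.
\end{proof}

\subsection{Convergence to the process $X^*$}

Put $X_j(t):=Q(j)Z_{\lfloor jt\rfloor}$, and let $X_j^*$ have the law of $X_j$ given $Z_j>0$.

\begin{lemma}[\textbf{Finite-dimensional distributions}]\label{L.fdd}
As $j\to\infty$, the finite-dimensional distributions of $X_j^*$ on $(0,\infty)$ converge to those of $X^*$.
\end{lemma}

\begin{proof}
Suppose that $n_j/j\to t\in(0,\infty)$ and $s_j\in[0,1)$. Then
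\begin{equation}\label{step}
a_j(1-s_j)\to\lambda\in(0,\infty]\quad\text{implies}\quad
a_j\bigl(1-f_{n_j}(s_j)\bigr)\to u_t(\lambda).
\end{equation}
Indeed, choose $k_j\ge0$ with $f_{k_j}(0)\le s_j<f_{k_j+1}(0)$. Since $Q(k)=1-f_k(0)$ is monotone, Lemma~\ref{L.Q} forces $k_j/j\to\lambda^{-\alpha}$. Now $1-f_{n_j}(s_j)$ lies between $Q(n_j+k_j+1)$ and $Q(n_j+k_j)$, and the same lemma gives \eqref{step}.

Fix $0=t_0<t_1<\cdots<t_d$, one of which may be assumed to equal $1$, and $\lambda_1,\ldots,\lambda_d\in(0,\infty]$. We use the convention $\infty\cdot0=0$. With $\sigma_i:=\e^{-\lambda_iQ(j)}$ and $l_i:=\lfloor jt_i\rfloor-\lfloor jt_{i-1}\rfloor$, the branching property gives
\[
\E\,\e^{-\sum_i\lambda_iX_j(t_i)}=f_{l_1}\bigl(\sigma_1f_{l_2}(\sigma_2\cdots f_{l_d}(\sigma_d)\cdots)\bigr).
\]
Applying \eqref{step} from the inside out, and then \eqref{csbp}, we get
\begin{align*}
a_j\,\E\bigl[1-\e^{-\sum_i\lambda_iX_j(t_i)}\bigr]
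&\to u_{t_1}\bigl(\lambda_1+u_{t_2-t_1}(\lambda_2+\cdots+u_{t_d-t_{d-1}}(\lambda_d)\cdots)\bigr)\\
&=\int\nu_{t_1}(dy)\,\E_y\bigl[1-\e^{-\sum_i\lambda_iX(t_i-t_1)}\bigr].
\end{align*}
Take all $\lambda_i$ finite, and subtract this relation from the one in which the coefficient at time $1$ is replaced by $\infty$. The result is
\[
a_j\,\E\bigl[\e^{-\sum_i\lambda_iX_j(t_i)};\,Z_j>0\bigr]
\to\int\nu_{t_1}(dy)\,\E_y\bigl[\e^{-\sum_i\lambda_iX(t_i-t_1)};\,X(1-t_1)>0\bigr].
\]
By \eqref{Xstar}, this is the required convergence of Laplace transforms.
\end{proof}

\begin{lemma}[\textbf{Lipschitz functionals}]\label{L.L1}
Let $T>0$, and let $G:L^1[0,T]\to\mathbb R$ be $1$-Lipschitz. Then $\E G(X_j^*)\to\E G(X^*)$.
\end{lemma}

\begin{proof}
Criticality gives
\begin{equation}\label{mean}
\E X_j^*(t)=\E[Z_{\lfloor jt\rfloor};\,Z_j>0]\le1.
\end{equation}
For $0<t\le T$ and $K\ge1$, estimate \eqref{over} gives
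\[
\E\bigl(X_j^*(t)-1-K\bigr)^+\le\E\bigl(Z_{\lfloor jt\rfloor}-1-Ka_j\bigr)^+\le c\,Tj\,g(Ka_j),
\]
and the right side tends to $cTK^{-\alpha}/\alpha$ as $j\to\infty$. Thus $\{X_j^*(t):j\ge1\}$ is uniformly integrable for each $t$. By Lemma~\ref{L.fdd}, expectations of Lipschitz functions of finitely many values of $X_j^*$ therefore converge. In particular, both bounds pass to the limit: $\E X^*(t)\le1$, and $\{X^*(t):0<t\le T\}$ is uniformly integrable.

For an integer $r\ge1$, let $\pi_r(t)$ be $t$ rounded up to a multiple of $T/r$. Then $G(x\circ\pi_r)$ is a Lipschitz function of finitely many values of the path $x$, and
\[
|G(x)-G(x\circ\pi_r)|\le\int_0^T|x(t)-x(\pi_r(t))|\,dt.
\]
The integrand is also such a function, for each $t$. Hence, by \eqref{mean} and bounded convergence,
\[
\limsup_{j\to\infty}\bigl|\E G(X_j^*)-\E G(X^*)\bigr|
\le2\int_0^T\E\bigl|X^*(t)-X^*(\pi_r(t))\bigr|\,dt.
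\]
The last integrand is at most $2$. It tends to $0$ as $r\to\infty$, by right-continuity and uniform integrability.
\end{proof}

\section{Proof of the main results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{T2} and Theorem~\ref{T1}(a)}

Write $A_m:=M_m(j)/j$ and $A:=M(j)/j$. On $\{Z_m=0\}$ we have $A_m=A$. In view of \eqref{dom}, this gives
\[
A_m\ge H\wedge a_m-(H-A)-a_m\ind_{\{Z_m>0\}}.
\]
By Lemmas~\ref{L.H} and~\ref{L.cost}, $\E A_m\ge\log m-\log j-c$.

For the upper bound, split $A_m$ at the levels $a_j\le a_m$:
\[
A_m=A_m\wedge a_j+(A_m\wedge a_m-A_m\wedge a_j)+(A_m-a_m)^+.
\]
On $\{Z_j=0\}$ we have $M_m(j)=S_0(j)$. So the first term is at most $S_0(j)/j+a_j\ind_{\{Z_j>0\}}$, which has mean $2$. The second term is a non-decreasing function of $A_m\le H$, so by Lemma~\ref{L.H} its mean is at most $\log m-\log j+c$. Since $A_m\le\max_{l\le m}Z_l$, the third has mean at most $1+c\,m\,g(a_m)=O(1)$, by \eqref{over} and Lemma~\ref{L.Q}.

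This proves Theorem~\ref{T2}. Theorem~\ref{T1}(a) follows because $\log(m/j_m)\to\infty$.\qed

\subsection{Proof of Theorem~\ref{T1}(b)}

For $T\ge1$, the functional $F_T(x):=\sup_{0\le s\le T-1}\int_s^{s+1}x(t)\,dt$ is $1$-Lipschitz on $L^1[0,T]$. For $x=X_j$, the integral is linear in $s$ between consecutive multiples of $1/j$, so $F_{m/j}(X_j)=Q(j)M_m(j)/j$. Since $\E S_0(j)=j$ and $M_m(j)-S_0(j)$ vanishes on $\{Z_j=0\}$,
\begin{equation}\label{repr}
\frac1j\,\E M_m(j)=1+\E F_{m/j}(X_j^*)-\E F_1(X_j^*).
\end{equation}
For $x\ge0$ and $1\le T\le T'$ we have $0\le F_{T'}(x)-F_T(x)\le\int_T^{T'}x(t)\,dt$. By \eqref{mean}, replacing $m/j$ by $1/\eta$ therefore changes the right side of \eqref{repr} by at most $|m/j-1/\eta|$. As $j_m\to\infty$, Lemma~\ref{L.L1} yields
\begin{equation}\label{limit}
\frac1{j_m}\,\E M_m(j_m)\to\E V^*(1/\eta)+\int_0^1\bigl(1-\E X^*(t)\bigr)\,dt.
\end{equation}
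To evaluate the integral, fix $0<t<1$ and put $\mu:=(1-t)^{-1/\alpha}$. Then $\P_y(X(1-t)>0)=1-\e^{-\mu y}$. Since $u_t'(\lambda)=(1+t\lambda^\alpha)^{-1-1/\alpha}$, formulas \eqref{csbp} and \eqref{Xstar} give
\[
\E X^*(t)=\int y\,(1-\e^{-\mu y})\,\nu_t(dy)=u_t'(0+)-u_t'(\mu)=1-(1-t)^{1+1/\alpha}.
\]
Thus the integral in \eqref{limit} equals $\alpha/(2\alpha+1)$, and the limit is $\varphi(\eta)$.

Finally, passing to the limit in Theorem~\ref{T2} gives $|\varphi(\eta)-\log(1/\eta)|\le c$ for all $0<\eta\le1$. Hence $\varphi(\eta)\sim\log(1/\eta)$ as $\eta\downarrow0$.\qed

\end{document}
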